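\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\paf}{\mathcal{P}(\mathcal{A})_f}
\newcommand{\id}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Non-surjective isometries of non-commutative Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize linear isometries between non-commutative Lorentz spaces $L^{w,p}$ without assuming surjectivity or positivity. If $w$ is strictly decreasing and $0<p\le 1$ or $2<p<\infty$, then over arbitrary semi-finite von Neumann algebras other than $\mathbb C$ every such isometry is the product of a scalar, a partial isometry and a Jordan $*$-monomorphism. This range of exponents is exact: the statement fails for each $1<p\le2$. For the classical spaces $L^{r,p}$, $p<r$, over non-atomic algebras it holds for every $p$. When $p=1$ we also show that every distance-preserving map is affine.
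\end{abstract}

\maketitle

\section{Introduction}

An isometry which is not surjective need not preserve extreme points, and it cannot be used to transfer Hermitian operators from one space to another. The two main tools for describing isometries of symmetric spaces are then unavailable. Such a map does, however, reproduce the norm of every two-dimensional subspace. In this paper we show that for non-commutative Lorentz spaces this often determines the map completely, and we find the exponents for which it always does.

Surjective isometries of the spaces $L^{w,1}$, with $w$ strictly decreasing, were characterized by Chilin, Medzhitov and Sukochev \cite{CMS} for finite traces. De Jager and Conradie \cite[Theorem 3.7]{dJC} extended this to all semi-finite von Neumann algebras. They showed that such an isometry is given on the whole space by $x\mapsto\alpha u\Phi(x)$, where $\alpha>0$, $u$ is unitary and $\Phi$ is a Jordan $*$-isomorphism. Surjective isometries have since been described for wide classes of symmetric spaces (see \cite{HS}, \cite{FGHS} and, for real scalars, \cite{GH}).

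Much less is known without surjectivity, and injective isometries between symmetric spaces need not have any such form (see \cite{HJSZ}). Yeadon \cite{Y} treated the $L^p$-spaces, and Huang, Sukochev and Zanin \cite{HSZ} treated \emph{positive} isometries on a class of spaces which includes the Lorentz spaces. In the commutative setting, Carothers and Turett \cite{CT} described the isometries of $L^{r,1}(0,1)$ into itself, and Carothers, Haydon and Lin \cite{CHL} those of the function spaces $L^{w,p}$, $1\le p<\infty$. We know of no non-commutative version of these two results.

After a preliminary section, we remove the surjectivity assumption from \cite[Theorem 3.7]{dJC} in Section \ref{S3}. At the same time we allow any exponent $p\in(0,1]\cup(2,\infty)$ and different weights on the two spaces (Theorem \ref{main}). The representation $\alpha u\Phi$, which we call \emph{standard}, still holds globally, now with $u$ a partial isometry and $\Phi$ a monomorphism. The algebras may have atoms of arbitrary traces. If the domain algebra is non-atomic, the weights need not be strictly decreasing.

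Section \ref{S4} shows that no further exponent can be added. For every $1<p\le2$ we construct a strictly decreasing weight and a non-standard isometry. For $p=2$ the example maps a Lorentz space over the hyperfinite II$_1$ factor into itself, so the theorem of \cite{CHL} has no unrestricted non-commutative analogue. In Section \ref{S5} we show that this cannot happen for the classical spaces $L^{r,p}$, $0<p<r<\infty$, when the domain algebra is non-atomic.

The final section returns to the spaces $L^{w,1}$ and drops linearity as well. Although these spaces are not in general strictly convex, every distance-preserving map between them turns out to be affine (Theorem \ref{nonlinear}).

\section{Preliminaries}

\subsection{Lorentz spaces}
Throughout, $(\A,\tau)$ and $(\B,\nu)$ are von Neumann algebras with faithful normal semi-finite traces. We refer to \cite{FK} and \cite{DPS} for the algebra $S(\A,\tau)$ of $\tau$-measurable operators and its measure topology. We write $\paf$ for the projections of finite trace and $\F(\tau)$ for the elements of $\A$ whose support has finite trace. The support, range and kernel projections of $x$ are $s(x)$, $r(x)$ and $n(x)$. Its distribution function is $d_x(s)=\tau(e^{|x|}(s,\infty))$, $s\geq0$, and its singular value function is $\mu_x$. We write $x\perp y$ if $x^*y=0=xy^*$; in this case $d_{x+y}=d_x+d_y$. We call $x$ \emph{flat} if it is a positive multiple of a partial isometry. A map $U$ is \emph{projection disjointness preserving} if $U(e)\perp U(f)$ whenever $e,f\in\paf$ and $ef=0$.

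A \emph{weight} is a non-increasing right-continuous function $w:(0,\infty)\to(0,\infty)$ such that $\psi(t)=\int_0^tw$ is finite, $w(\infty)=0$ and $\psi(\infty)=\infty$. The measure $m=-dw$ has unbounded support, and it has full support if $w$ is strictly decreasing. For $0<p<\infty$, the space $L^{w,p}(\B)$ consists of those $x\in S(\B,\nu)$ for which
\begin{equation}\label{N}
N(x)=\norm{x}^p=\int_0^\infty\mu_x^p\,w
=\int_0^\infty\psi(d_x(s))\,d(s^p)
=\int_0^\infty\Big(\int_0^t\mu_x^p\Big)dm(t)
\end{equation}
is finite. For such $x$ we have $\mu_x(\infty)=0$. If $p\geq1$, then $\norm{\cdot}$ is a norm which is monotone for submajorization $\prec\prec$. If $p\le1$, then $N(x+y)\le N(x)+N(y)$ by \cite[Theorem 4.7]{FK}. Convergence in $L^{w,p}(\B)$ implies convergence in measure. By the spectral theorem, the \emph{simple} operators $\sum_{i=1}^n\beta_iv_i$ are dense, where $\beta_i>0$ and the $v_i\in\F(\nu)$ are mutually orthogonal partial isometries.

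When a second weight is used on $\A$, it is denoted by $w_0$ and its primitive by $\psi_0$. The symbol $\norm{\cdot}_p$ denotes the usual $L^p$-(quasi-)norm. Linear means complex linear.

\subsection{Jordan homomorphisms}
A Jordan $*$-homomorphism $\Phi:\A\to\B$ is contractive and satisfies $\Phi(aba)=\Phi(a)\Phi(b)\Phi(a)$. We will use the following extension theorem \cite[Theorem 4.5]{dJC2}: a positive normal linear map $\F(\tau)\to\B$ which preserves squares of self-adjoint elements extends uniquely to a normal Jordan $*$-homomorphism $\A\to\B$.

\begin{lem}\label{suff}
Suppose $\Phi:\A\to\B$ is a normal Jordan $*$-homomorphism, $u\in\B$ satisfies $u^*u=\Phi(\id)$, $\alpha>0$ and
\begin{equation}\label{trace}
\alpha^p\,\psi(\nu(\Phi(e)))=\psi_0(\tau(e))\qquad\forall e\in\paf .
\end{equation}
Then $\Phi$ is injective and extends uniquely to a Jordan $*$-homomorphism $\Phi:S(\A,\tau)\to S(\B,\nu)$ which is continuous in measure. Moreover, $x\mapsto\alpha u\Phi(x)$ is an isometry from $L^{w_0,p}(\A)$ into $L^{w,p}(\B)$.
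\end{lem}
\begin{proof}
If $\Phi$ annihilated some $x=x^*\neq0$, it would annihilate $x^2$ and hence a non-zero $e\in\paf$, contrary to \eqref{trace}. Suppose $x\in\A$ and $d_x(\ep)\le\delta$. Then $e=e^{|x|}(\ep,\infty)\vee e^{|x^*|}(\ep,\infty)$ satisfies $\tau(e)\le2\delta$ and $\norm{x-exe}_\infty\le2\ep$. Since $\Phi(exe)$ is supported in $\Phi(e)$, \eqref{trace} shows that $\Phi$ is continuous in measure. It therefore extends to $S(\A,\tau)$.

The map $\Phi$ preserves partial isometries. It also preserves their orthogonality, since $v\perp v'$ exactly when $v\pm v'$ are partial isometries. For a partial isometry $v\in\F(\tau)$ we have
\[\Phi(v)^*\Phi(v)+\Phi(v)\Phi(v)^*=\Phi(v^*v)+\Phi(vv^*),\]
and the last two projections have the same trace by \eqref{trace}. Thus $\nu(|\Phi(v)|)=\nu(\Phi(|v|))$, and so
\begin{equation}\label{dist}
\alpha^p\psi(d_{\Phi(x)}(s))=\psi_0(d_x(s))\qquad(s>0)
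\end{equation}
for simple $x$. Convergence in measure implies convergence of distribution functions at points of continuity, so \eqref{dist} holds on all of $L^{w_0,p}(\A)$. Now use \eqref{N} and $|u\Phi(x)|=|\Phi(x)|$.
\end{proof}

The isometries described in Lemma \ref{suff} will be called \emph{standard}.

\subsection{Norming elements}
Suppose $\mu_x$ is locally integrable and $\mu_x(\infty)=0$. For $t>0$ put $K_t(x)=\int_0^t\mu_x$ and $C_t=\{c\in\B:\norm c_\infty\le1,\ \norm c_1\le t\}$. The next two lemmas are versions of well-known facts, and we include proofs for convenience.

\begin{lem}\label{KF}
Let $x=v|x|$ be the polar decomposition, and put $\lambda=\mu_x(t)$, $q=e^{|x|}(\lambda,\infty)$ and $P=e^{|x|}\{\lambda\}$. Then $K_t(x)=\max\{\re\nu(c^*x):c\in C_t\}$, and every maximizer satisfies $cq=vq$ and $c^*x\geq0$. If $t\le\nu(s(x))$, the maximizers are exactly the operators $v(q+k)$ with $0\le k\le P$ and $\nu(k)=t-\nu(q)$.
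\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, a contraction $b$ satisfies $\re\nu(b^*z)=\norm z_1$ if and only if $b$ agrees on $s(z)$ with the polar part of $z$. We have
\[\re\nu(c^*x)=\re\nu(c^*v(|x|-\lambda)^+)+\re\nu(c^*v(|x|\wedge\lambda))\le\nu((|x|-\lambda)^+)+\lambda t=K_t(x).\]
Equality holds in the first term exactly when $cq=vq$, and then $c^*vq=q$. This settles the case $\lambda=0$. Suppose $\lambda>0$. Equality in the second term means that $\norm c_1=t$ and that $v(|x|\wedge\lambda)/\lambda$ agrees on $s(c)$ with the polar part of $c$. The latter condition says that $s(c)\le q+P$ and $c=v|c|$.
\end{proof}

Self-adjoint operators $b,b'$ are \emph{similarly ordered} if the projections $e^b(\sigma,\infty)$ and $e^{b'}(\sigma',\infty)$, $\sigma,\sigma'\in\mathbb R$, form a chain. Such operators commute. When they are represented as functions, we have
\begin{equation}\label{como}
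(b(\omega)-b(\omega'))(b'(\omega)-b'(\omega'))\geq0
\end{equation}
for all $\omega,\omega'$ outside a null set. For self-adjoint $b$ and $0<t<\nu(\id)$ put
\[M_t(b)=\sup\{\nu(kb):0\le k\le\id,\ \nu(k)=t\}.\]
For $y\in S(\B,\nu)$ we write $\hat y=\left(\begin{smallmatrix}0&y\\y^*&0\end{smallmatrix}\right)$, and we give $M_2(\B)$ the trace $\mathrm{Tr}\otimes\nu$.

\begin{lem}\label{sim}
\begin{enumerate}
\item Suppose $\nu(\id)<\infty$, $b,b'\in L^1(\B)$ are self-adjoint and $M_t(b+b')=M_t(b)+M_t(b')$ for all $t$. Then $b$ and $b'$ are similarly ordered.
\item Suppose $\nu(\id)=\infty$, $w$ is strictly decreasing and $\norm{y+y'}=\norm y+\norm{y'}$ in $L^{w,1}(\B)$. Then $\hat y$ and $\hat y'$ are similarly ordered.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose $\sigma$ with $\nu(e^b(\sigma,\infty))\le t\le\nu(e^b[\sigma,\infty))$. Since
\[\nu(kb)=\sigma t+\nu(k(b-\sigma)^+)-\nu(k(b-\sigma)^-),\]
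the maximizers for $M_t(b)$ are the $k$ of trace $t$ with $e^b(\sigma,\infty)\le k\le e^b[\sigma,\infty)$. In particular, a non-trivial projection $Q=e^b(\sigma,\infty)$ is the only maximizer for $t=\nu(Q)$. A maximizer for $b+b'$ is one for both $b$ and $b'$. Hence $Q$ is a maximizer for $b'$, and so it is comparable with every $e^{b'}(\sigma',\infty)$.

(2) The same description of maximizers applies to $\hat y$ with $\sigma=\mu_y(t)$, and gives $M_t(\hat y)=K_t(y)$. By \eqref{N} and continuity in $t$, we have $K_t(y+y')=K_t(y)+K_t(y')$ for all $t$. The argument in (1) therefore applies to every $\sigma>0$. The remaining $\sigma$ are reached by taking monotone limits and conjugating by $\mathrm{diag}(\id,-\id)$, which changes the signs of $\hat y$ and $\hat y'$.
\end{proof}

\section{Isometries between Lorentz spaces for $p\le1$ and $p>2$}\label{S3}

If $e,f\in\paf$ are orthogonal, then $\norm{e+zf}^p$ is an affine function of $|z|^p$ for $|z|\le1$. We will show that only orthogonal pairs in $L^{w,p}(\B)$ behave in this way, and then that their members are flat. Note first that if $x\perp y$, then \eqref{N} gives $N(x+ty)=N(x)+t^pD_{x,y}(t)$ for $t>0$, where
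\begin{equation}\label{D}
D_{x,y}(t)=\int_0^\infty\big[\psi(d_x(ts)+d_y(s))-\psi(d_x(ts))\big]\,d(s^p).
\end{equation}
Since $\psi$ is concave, the integrand is a non-decreasing function of $t$.

For $p\le1$ we use Xu's theorem that $L^p(\B)$ is uniformly PL-convex (\cite{Xu}; see also \cite{PR}). We need only the following consequence, in which $d\zeta$ is normalized Haar measure on the unit circle:
\begin{equation}\label{PL}
\norm a_p^p<\int_{\mathbb T}\norm{a+\zeta b}_p^p\,d\zeta\qquad(a,b\in L^p(\B),\ b\neq0).
\end{equation}

\begin{lem}\label{sub}
If $0<p\le1$, $a,b\in L^{w,p}(\B)$ and $b\neq0$, then $N(a)<\int_{\mathbb T}N(a+\zeta b)\,d\zeta$.
\end{lem}
\begin{proof}
After tensoring with $L^\infty(0,1)$ we may assume that $\B$ is non-atomic. For each $t>0$ there is then a projection $q_t\geq e^{|a|}(\mu_a(t),\infty)$ with $\nu(q_t)\le t$ and $\norm{aq_t}_p^p=\int_0^t\mu_a^p$. By \eqref{PL},
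\[\int_0^t\mu_a^p\le\int_{\mathbb T}\norm{(a+\zeta b)q_t}_p^p\,d\zeta\le\int_{\mathbb T}\Big(\int_0^t\mu_{a+\zeta b}^p\Big)d\zeta,\]
and the first inequality is strict unless $bq_t=0$. Integrate with respect to $m$. If equality resulted, we would have $bq_t=0$ for arbitrarily large $t$, and so $b\,s(a)=0$. Taking adjoints would give $r(a)b=0$. Then $a\perp b$, and \eqref{D} gives $N(a+\zeta b)>N(a)$, a contradiction.
\end{proof}

The case $p>2$ of the next result adapts a convexity argument known for Banach lattices (see \cite[Section 5]{Ray}).

\begin{prop}\label{orth}
Suppose $0<p\le1$ or $2<p<\infty$. If $x,y\in L^{w,p}(\B)$ and there is a constant $B$ such that
\[N(x+zy)=N(x)+B|z|^p\qquad(z\in\mathbb C,\ |z|\le1),\]
then $x\perp y$.
\end{prop}
\begin{proof}
Suppose $p>2$. The operator $h_t=|x|^2+t^2|y|^2$ is the average of $|x+ty|^2$ and $|x-ty|^2$. Convexity in $L^{w,p/2}(\B)$ therefore gives $\int\mu_{h_t}^{p/2}w\le N(x)+Bt^p$ for $0<t\le1$. Let $q=e^{|x|}(\lambda,\infty)\neq0$ with $\lambda>0$, and put $\ell=\nu(q)$. We have $\mu_{h_t}\geq\mu_x^2$ everywhere, $\mu_x>\lambda$ on $(0,\ell)$, and $\int_0^\ell(\mu_{h_t}-\mu_x^2)\geq t^2\nu(q|y|^2q)$. Hence
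\[\tfrac p2\,\lambda^{p-2}w(\ell)\,t^2\,\nu(q|y|^2q)\le Bt^p .\]
Letting $t\to0$ gives $yq=0$, and so $y\,s(x)=0$. The same argument for the adjoints gives $r(x)y=0$.

Suppose now that $p\le1$. Write $y=y_0+y_1+y_2$, where
\[y_0=n(x^*)\,y\,n(x),\qquad y_1=y\,s(x),\qquad y_2=r(x)\,y\,n(x),\]
and put $D=D_{x,y_0}(1)$. For $|\zeta|=1$ we have
\begin{align*}
(x+\zeta y)(s(x)+\bar\zeta n(x))&=x+y_0+y_2+\zeta y_1,\\
(\zeta r(x)+n(x^*))(x+y_0+y_2)(\bar\zeta s(x)+n(x))&=x+y_0+\zeta y_2 .
\end{align*}
The multipliers are unitary, so two applications of Lemma \ref{sub} give
\[N(x)+D=N(x+y_0)\le N(x+y_0+y_2)\le N(x)+B,\]
with equality throughout only if $y_1=y_2=0$. It therefore suffices to show that $B\le D$.

Let $\ep>0$. Approximate $y$ by an element of $\F(\nu)$, and then $s(x)$ and $r(x)$ by spectral projections on which $|x|$ and $|x^*|$ are bounded below. This yields $c,d\in\B$ with $c=c\,r(x)$, $d=s(x)\,d\,n(x)$ and $N(y_1-cx)+N(y_2-xd)<\ep$. The product $(\id+tc)(x+ty_0)(\id+td)$ equals $x+t(y_0+cx+xd)$ up to terms in $t^2$ and $t^3$. Since $N$ is subadditive and $D_{x,y_0}(t)\le D$ for $t\le1$, we obtain
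\begin{equation}\label{up}
N(x)+Bt^p\le\norm{\id+tc}_\infty^p\norm{\id+td}_\infty^p\,(N(x)+Dt^p)+\ep t^p+O(t^{2p}).
\end{equation}
The two operator norms are $1+O(t)$. If $p<1$, letting $t\to0$ gives $B\le D+\ep$, as required.

If $p=1$, we first show that $r(x)\,y\,s(x)=0$. For $|\zeta|=1$ the hypothesis gives $N(2x+\zeta y)=N(x)+N(x+\zeta y)$. By \eqref{N}, the same identity holds for $K_t$ whenever $t$ is in the support of $m$. A maximizer for $K_t(2x+\zeta y)$ is then a maximizer for both $x$ and $x+\zeta y$. In the notation of Lemma \ref{KF}, it follows that $qv^*(x+\zeta y)q\geq0$ for every $\zeta$. Thus $qv^*yq=0$, and letting $t\to\infty$ proves the claim.

We may consequently take $c=n(x^*)\,c\,r(x)$. Then $c^*x=0=xd^*$, so replacing $c$ and $d$ by $c-c^*$ and $d-d^*$ does not change $cx$ or $xd$. For these skew-adjoint operators the norms in \eqref{up} are $1+O(t^2)$, and again $B\le D+\ep$.
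\end{proof}

We will use either of the following hypotheses:
\begin{itemize}
\item[(a)] $\dim\A\geq2$ and $w$ is strictly decreasing;
\item[(b)] $\A$ is non-atomic and $w_0$ is not constant on $(0,\tau(\id))$.
\end{itemize}
The construction of $u$ and $\Phi$ in the next proof follows \cite{Y}, and the passage to a global representation follows \cite{dJC}.

\begin{prop}\label{struct}
Suppose $0<p<\infty$ and that (a) or (b) holds. If $U:L^{w_0,p}(\A)^{sa}\to L^{w,p}(\B)$ is a real linear, projection disjointness preserving isometry, then $U$ is the restriction of a standard isometry.
\end{prop}
\begin{proof}
Let $e,f\in\paf$ be non-zero and orthogonal, and put $x=U(e)$, $y=U(f)$. Then $D_{x,y}$ is a positive constant on $(0,1]$. Letting $t\to0$ in \eqref{D} and using $w(\infty)=0$, we see that $d_x(0)<\infty$ and that
\[\psi(d_x(s)+d_y(s))-\psi(d_x(s))=\psi(d_x(0)+d_y(s))-\psi(d_x(0)).\]
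This holds for almost all $s>0$, and hence for all $s>0$ by right-continuity. It follows that
\begin{equation}\label{const}
d_y(s)>0,\ d_x(s)<d_x(0)\ \Longrightarrow\ w\text{ is constant on }(d_x(s),\,d_x(0)+d_y(s)).
\end{equation}

We claim that $U(g)$ is flat for every non-zero $g\in\paf$. Under (a), \eqref{const} gives $d_x(s)=d_x(0)$ for $s<\norm y_\infty$, and likewise with $x$ and $y$ interchanged. Hence $x$ and $y$ are flat with the same operator norm, and $x+y$ is flat as well. Every $g$ occurs as $e$ or as $e+f$, so the claim follows.

Under (b), suppose that $U(g)$ is not flat. The same is then true for every larger $g$, so we may assume that $w_0$ is not constant on $(0,\tau(g))$. Choose $s>0$ such that the finite, orthogonally additive functions $\rho(e)=d_{U(e)}(s)$ and $\sigma(e)=d_{U(e)}(0)$ satisfy $0<\rho(g)<\sigma(g)$. For $e\le g$ and $s'>0$ we have
\[\sigma(e)\le d_{U(e)}(s')+\sigma(g)-d_{U(g)}(s'),\]
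and so $\sigma(e)\to0$ as $\tau(e)\to0$. Given $0<\ep<\min\{\rho(g),\sigma(g)-\rho(g)\}$, we can therefore write $g$ as a finite sum of projections $e_i$ with $\sigma(e_i)<\ep$. There are $i$ and $j$ with $\rho(e_i)<\sigma(e_i)$ and $\rho(e_j)>0$. Applying \eqref{const} to the pairs $(e_i,g-e_i)$ and $(g-e_j,e_j)$ shows that $w$ is constant on $(\ep,\rho(g)]$ and on $[\rho(g),\sigma(g)-\ep)$. Thus $w$ is constant on $(0,\sigma(g))$, and $N(U(e))$ is orthogonally additive for $e\le g$. This gives $\psi_0(\tau(g))=2\psi_0(\tau(g)/2)$, contrary to the choice of $g$. The claim is proved.

For $0\neq e\le g$, the flat operator $U(g)$ is the orthogonal sum of $U(e)$ and $U(g-e)$, so $\norm{U(e)}_\infty=\norm{U(g)}_\infty$. As $\paf$ is directed, there is a single $\alpha>0$ such that $U(e)=\alpha v_e$ for all $e\in\paf$, with $v_e$ a partial isometry. Since $v_g|v_e|=v_e$ for $e\le g$, the net $(v_e)$ converges strongly to a partial isometry $u$ with $u^*u=\sup_e|v_e|$ and $u|v_e|=v_e$.

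Put $\Phi=\alpha^{-1}u^*U$ on $\F(\tau)^{sa}$ and extend it complex linearly. Then $\Phi(e)=|v_e|$, so $\Phi$ maps orthogonal projections to orthogonal projections. Approximating $x\in\F(\tau)^{sa}$ uniformly by combinations of its spectral projections below $s(x)$, we find that $\Phi(x)\in\B^{sa}$, $\Phi(x^2)=\Phi(x)^2$ and $U(x)=\alpha u\Phi(x)$. In particular, $\Phi$ is positive. If $x_i\uparrow x$ in $\F(\tau)^{sa}$, then $\norm{x-x_i}\to0$. Hence $\Phi(x_i)\to\Phi(x)$ in measure, and so $\Phi(x_i)\uparrow\Phi(x)$. Thus $\Phi$ extends to a normal Jordan $*$-homomorphism on $\A$, and $\Phi(\id)=u^*u$. Condition \eqref{trace} is the identity $\norm{U(e)}=\norm e$. By Lemma \ref{suff}, $\alpha u\Phi$ is an isometry, and it agrees with $U$ on a dense subspace.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Suppose $0<p\le1$ or $2<p<\infty$, $(\A,\tau)$ and $(\B,\nu)$ are semi-finite von Neumann algebras, and $w_0,w$ are weights such that (a) or (b) holds. A linear map $U:L^{w_0,p}(\A)\to L^{w,p}(\B)$ is an isometry if and only if there exist $\alpha>0$, a normal Jordan $*$-monomorphism $\Phi:\A\to\B$ satisfying \eqref{trace}, and a partial isometry $u\in\B$ with $u^*u=\Phi(\id)$, such that
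\[U(x)=\alpha u\Phi(x)\qquad\forall x\in L^{w_0,p}(\A).\]
The triple $(\alpha,u,\Phi)$ is unique.
\end{thm}
\begin{proof}
Sufficiency is Lemma \ref{suff}. If $U$ is an isometry, $e,f\in\paf$ are orthogonal and $|z|\le1$, then
\[N(U(e)+zU(f))=\psi_0(\tau(e))+|z|^p\big(\psi_0(\tau(e+f))-\psi_0(\tau(e))\big).\]
Proposition \ref{orth} gives $U(e)\perp U(f)$, and Proposition \ref{struct} gives the representation. Uniqueness follows from normality, since $\alpha=\norm{U(e)}_\infty$, $\Phi(e)=s(U(e))$ and $u\Phi(e)=\alpha^{-1}U(e)$ for $0\neq e\in\paf$.
\end{proof}

\begin{rem}
If $U$ is surjective, then $u$ must be unitary, and \eqref{dist} shows that $\Phi(\F(\tau))=\F(\nu)$. The range of $\Phi$ is weak$^*$ closed, so $\Phi(\A)=\B$. For $p=1$ and $w_0=w$ we recover the representation in \cite[Theorem 3.7]{dJC}. The other two spaces studied there have no such rigidity. Each of $(L^1+L^\infty)(0,\infty)$ and $(L^1\cap L^\infty)(0,\infty)$ contains $\ell^\infty$ isometrically, and embeds isometrically into $\ell^\infty$ by means of any countable norming set.
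\end{rem}

\section{Non-standard isometries for $1<p\le2$}\label{S4}

In this section $w_0=w$. Our weights will be strictly decreasing with $w(0+)=\infty$, so after normalization they satisfy all the assumptions of \cite{dJC}. We begin with $p=2$. Let $(\R,\tau)$ be the hyperfinite II$_1$ factor with its tracial state.

\begin{prop}\label{two}
Let $w(t)=1+t^{-1/2}$ for $t\le1$ and $w(t)=2t^{-1/2}$ for $t>1$. There is a linear isometry of $L^{w,2}(\R)$ into itself which is not standard.
\end{prop}
\begin{proof}
The tracial representation of the canonical anticommutation relations gives a linear map $c:\mathbb C\oplus L^2(\R)\to\R$ such that
\[c(\xi)c(\eta)+c(\eta)c(\xi)=0,\qquad c(\xi)c(\eta)^*+c(\eta)^*c(\xi)=\langle\xi,\eta\rangle\id .\]
Put $c_0=c(1\oplus0)$. For $x\in L^{w,2}(\R)\subseteq L^2(\R)$ and constants $\alpha,\beta>0$ define
\[U(x)=\alpha\,x\otimes c_0+\beta\,\id\otimes c(0\oplus x),\]
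which is affiliated with $\R\bar\otimes\R\cong\R$. The operator $y=U(x)$ satisfies $y^2=0$ and
\[y^*y+yy^*=\alpha^2(x^*x\otimes c_0^*c_0+xx^*\otimes c_0c_0^*)+\beta^2\norm x_2^2\,\id .\]
Here $c_0^*c_0$ and $c_0c_0^*$ are complementary projections, while $y^*y$ and $yy^*$ are orthogonal and equimeasurable. Hence $\mu_y(t/2)^2=\alpha^2\mu_x(t)^2+\beta^2\norm x_2^2$ for $0<t<1$, and $\mu_y$ vanishes on $[1/2,\infty)$. Consequently
\[N(y)=\int_0^1\mu_x(t)^2\Big(\frac{\alpha^2}{2}\big(1+\sqrt2\,t^{-1/2}\big)+\beta^2\psi(1/2)\Big)dt .\]
This equals $N(x)$ if $\alpha^2=\sqrt2$ and $\beta^2\psi(1/2)=1-1/\sqrt2$. The image of a non-trivial projection is not flat, so $U$ is not standard.
\end{proof}

For the rest of this section let $1<p<2$ and $\kappa=2/p-2\in(-1,0)$. We look for a linear map $T$ on $\mathbb C^2$ such that $N(T(1,s^{1/p}))$ is affine for $s\in[0,1]$. It will be a direct sum of a part for which this function is concave and a part which cancels the curvature exactly.

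Let $0<\delta,\ep\le1$. For $z=(a,b)\in\mathbb C^2$ put $z'=(a,\delta b)$ and $z''=(\delta a,b)$. Give $L^\infty(\mathbb U_2)\otimes M_4$ the trace $\int\otimes\mathrm{Tr}$, where $\mathbb U_2$ is the unitary group with its Haar probability measure. Let $S(z)$ be the element whose value at $V\in\mathbb U_2$ has first column $(z'+Vz'',\ep z)$ and all other columns zero. Writing $|\cdot|$ for the Euclidean norm, we have
\begin{equation}\label{block}
\mu_{S(z)}(t)^2=|z'|^2+|z''|^2+2g(t)|z'||z''|+\ep^2|z|^2\qquad(0<t<1),
\end{equation}
and $\mu_{S(z)}(t)=0$ for $t\geq1$. Here $g:(0,1)\to[-1,1]$ is the decreasing function distributed as $\re V_{11}$, so $g(0+)=1$. On $(0,1)$ we have $\ep|z|\le\mu_{S(z)}\le3|z|$.

A \emph{block} consists of such a map $S$ and a continuous, strictly positive, strictly decreasing probability density $\omega$ on $[0,1]$. Its \emph{profile} is the smooth even function $H(r)=\int_0^1\mu_{S(1,r)}^p\,\omega$.

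\begin{lem}\label{concave}
There are blocks $(S_j,\omega_j)$ with profiles $H_j$ and numbers $c_j>0$, $j\geq1$, such that $\Gamma(s)=\sum_jc_jH_j(s^{1/p})$ is continuous on $[0,1]$ and satisfies $\Gamma''(s)=-s^\kappa\rho(s)$ on $(0,1]$, where $\rho$ is continuous and lies between two positive constants.
\end{lem}
\begin{proof}
Put $\cL f=f''-(p-1)f'/r$. The second derivative of $f(s^{1/p})$ is $p^{-2}s^\kappa(\cL f)(s^{1/p})$. Let
\[h_\delta(r)=\sqrt{\delta^2+r^2},\qquad G_\delta(r)=\sqrt{1+\delta^2r^2}+h_\delta(r),\qquad F=\int_0^\eta G_\delta^p\,\delta^{p-2}\,d\delta .\]
The function $F$ is continuous on $[0,1]$ and smooth on $(0,1]$. We show that, for small $\eta$, $\cL F$ lies between two negative constants on $(0,1]$.

We have $p^{-1}\cL(G^p)=G^{p-1}\cL G+(p-1)G^{p-2}(G')^2$ and $\cL h_\delta=\delta^2h_\delta^{-3}-(p-1)h_\delta^{-1}$. In particular, $|\cL h_\delta|\le1/\delta$. Replacing $G=G_\delta$ by $1+h_\delta$ changes $G$, $G'$ and $\cL G$ by $O(\delta^2)$. It therefore changes $\cL(G^p)$ by $O(\delta)$, uniformly in $r\in(0,1]$. Direct differentiation gives
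\[\frac{\delta^{p-2}}p\,\cL\big((1+h_\delta)^p\big)=-\frac{\partial}{\partial\delta}\,\frac{\delta^{p-1}(1+h_\delta)^{p-1}}{h_\delta}+(p-1)\delta^{p-2}(1+h_\delta)^{p-2}.\]
On integrating, we obtain
\[\frac{\cL F}{p\,\eta^{p-1}}=-\frac{(1+h_\eta)^{p-1}}{h_\eta}+\vartheta+O(\eta),\qquad 0\le\vartheta\le1 .\]
The function $(1+h)^{p-1}/h$ is decreasing and $\eta\le h_\eta\le\sqrt{1+\eta^2}$. So the right-hand side is bounded in $r$ and is at most $1-2^{p-1}+O(\eta)$. Fix $\eta$ so small that this bound is negative.

By \eqref{block}, $G_\delta^p$ is a limit of profiles in $C^2[-1,1]$: first concentrate $\omega$ at $0$ and then let $\ep\to0$. Let $\ep'>0$. Using Riemann sums, we can approximate the part of $F$ with $2^{-k}\eta\le\delta\le2^{1-k}\eta$ to within $2^{-k}\ep'$ in $C^2[-1,1]$ by a finite positive combination of profiles. Summing over $k\geq1$ gives $\sum_jc_jH_j=F+E$, where $E$ is even and $\norm E_{C^2}\le\ep'$. Since $|\cL E|\le2\norm{E''}_\infty$, a small $\ep'$ gives the result.
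\end{proof}

\begin{thm}\label{counter}
For every $1<p<2$ there exist a strictly decreasing weight $w$ with $w(0+)=\infty$, a trace on $\mathbb C^2$, a von Neumann algebra $\B$ with a finite trace, and a linear isometry $L^{w,p}(\mathbb C^2)\to L^{w,p}(\B)$ which is not standard.
\end{thm}
\begin{proof}
Take the blocks given by Lemma \ref{concave}. We first construct a commutative summand $S_0$ which cancels the curvature of $\Gamma$. For small $\beta>0$, the contraction principle gives a bounded continuous solution $\phi=\beta\rho+O(\beta^2)>0$ of
\[\phi(s)+\int_0^1t^{2+2\kappa}\phi(st)\phi(t)\,dt=\beta\rho(s)\qquad(0<s\le1).\]
Let $\pi$ be the finite measure on $(0,1]$ which has density $s^\kappa\phi(s)$ on $(0,1)$ and a unit mass at $1$. Put $Q(s)=\iint\min\{t',st\}\,d\pi(t')\,d\pi(t)$. For $0<s<1$ we have
\[Q'(s)=\int t\,\pi((st,1])\,d\pi(t),\qquad Q''(s)=-\int t^2(st)^\kappa\phi(st)\,d\pi(t)=\beta\,\Gamma''(s).\]
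Moreover, $2Q'(1-)-Q(1)=1$, this being the contribution of the atom.

On the disjoint union of two copies of $((0,1],\pi)$, of total measure $\ell$, define $S_0(a,b)=at^{1/p}\oplus bt^{1/p}$. Let $\omega_0(t)=(C-t)/\beta$ on $[0,\ell]$, where $C>\ell$. For any function $f\geq0$ we have $\int t\mu_f(t)\,dt=\frac12\int d_f^2=\frac12\iint\min\{f,f\}$. It follows that
\[\int_0^\ell\mu^p_{S_0(1,s^{1/p})}\,\omega_0=\frac{C'(1+s)-Q(s)}\beta,\qquad C'=C\int t\,d\pi(t)-\frac{Q(1)}2 .\]
Adding $\Gamma(s)$ gives a function whose second derivative vanishes on $(0,1)$. Thus
\begin{equation}\label{affine}
\Gamma(s)+\int_0^\ell\mu^p_{S_0(1,s^{1/p})}\,\omega_0=A+Bs\qquad(0\le s\le1).
\end{equation}
Here $A-B=\Gamma(1)-2\Gamma'(1)+1/\beta$, and $B\to\infty$ as $C\to\infty$. Choosing first $\beta$ small and then $C$ large, we have $0<B<A$.

Next we scale the summands so that their singular values do not interleave. Let $\ep_j$ be the parameter $\ep$ of $S_j$. Starting from $\lambda_0=W_0=1$, choose
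\[\lambda_j\geq3\lambda_{j-1}/\ep_j,\qquad W_j\min\omega_j\geq2W_{j-1}\max\omega_{j-1},\qquad W_j\geq1,\]
and put $m_j=c_j/(\lambda_j^pW_j)$ for $j\geq1$. Then
\[\sum_jm_j\le\sum_jm_jW_j\le\sum_jc_j\ep_j^p\le\Gamma(0)<\infty .\]
Let $\B$ be the direct sum of the algebras carrying $S_0,S_1,\dots$, with the $j$-th trace multiplied by $m_j$ for $j\geq1$. Define $T=\bigoplus_{j\geq0}\lambda_jS_j$. With $t_j=\sum_{i>j}m_i$, set
\[w(t_j+m_jt)=W_j\omega_j(t)\quad(j\geq1,\ 0\le t<1),\qquad w(t_0+t)=\omega_0(t)\quad(0\le t<\ell).\]
This function is integrable and strictly decreasing on $(0,t_0+\ell)$, and $w(0+)=\infty$. Every non-zero singular value of $\lambda_jS_j(z)$ is at least $\norm{\lambda_{j-1}S_{j-1}(z)}_\infty$. So the $j$-th summand, $j\geq1$, occupies the interval $[t_j,t_j+m_j)$ in $\mu_{T(z)}$. All the singular value functions depend only on the unordered pair $\{|a|,|b|\}$. Hence \eqref{affine} gives
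\[N(T(a,b))=A\max\{|a|,|b|\}^p+B\min\{|a|,|b|\}^p .\]

Finally, choose $0<\gamma<\gamma'<1$ with $2^\gamma<1+B/A<2^{\gamma'}$. Extend $w$ to a strictly decreasing weight by a multiple of $t^{\gamma-1}$ on a sufficiently long interval, and by a multiple of $t^{\gamma'-1}$ thereafter. By continuity there is an $L$ with $\psi(2L)/\psi(L)=1+B/A$. If both atoms of $\mathbb C^2$ are given trace $L$, then $(\psi(L)/A)^{1/p}T$ is an isometry. It is not standard, because $T(1,0)$ is unbounded.
\end{proof}

Theorem \ref{main}, Proposition \ref{two} and Theorem \ref{counter} combine as follows.

\begin{cor}
For $0<p<\infty$ the following are equivalent.
\begin{enumerate}
\item For every strictly decreasing weight $w$ and all semi-finite $(\A,\tau)$ and $(\B,\nu)$ with $\dim\A\geq2$, every linear isometry from $L^{w,p}(\A)$ into $L^{w,p}(\B)$ is standard.
\item $p\le1$ or $p>2$.
\end{enumerate}
\end{cor}

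\section{Isometries from $L^{r,p}(\A)$ into $L^{r,p}(\B)$}\label{S5}

In this section $\A$ is non-atomic, $0<p<r<\infty$, $\gamma=p/r$ and $w_0(t)=w(t)=t^{\gamma-1}$. We write $L^{r,p}$ for $L^{w,p}$. In view of Theorem \ref{main}, we assume until the final statement that $p>1$. Differentiating the norm is a classical way of studying injective isometries of function spaces (see, for example, \cite{Ran}). We will use the jump of the derivative,
\[\Delta(x,y)=\lim_{\ep\downarrow0}\frac{N(x+\ep y)+N(x-\ep y)-2N(x)}{p\,\ep},\]
which is preserved by linear isometries.

Let $x=v|x|$. For each non-zero eigenvalue $\lambda$ of $|x|$ put
\[P_\lambda=e^{|x|}\{\lambda\},\quad t_\lambda=d_x(\lambda),\quad I_\lambda=(t_\lambda,t_\lambda+\nu(P_\lambda)),\quad y_\lambda=\re(P_\lambda v^*yP_\lambda).\]

\begin{lem}\label{jump}
With $M_t$ computed in $P_\lambda\B P_\lambda$, we have
\[\Delta(x,y)=\sum_\lambda\lambda^{p-1}\int_{I_\lambda}\big[M_{t-t_\lambda}(y_\lambda)+M_{t-t_\lambda}(-y_\lambda)\big]\,dm(t).\]
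\end{lem}
\begin{proof}
We have $\mu_{x+\ep y}-\mu_x\prec\prec|\ep|\mu_y$ (see \cite{DDP}), so this difference is $O(|\ep|)$ in $L^p(w\,dt)$. The $p$-th power of the norm of that space is Fr\'echet differentiable. With $W=\mu_x^{p-1}w$ we therefore get
\[N(x+\ep y)-N(x)=p\int_0^\infty\big(K_t(x+\ep y)-K_t(x)\big)\,(-dW)(t)+o(\ep).\]
The measure $-dW$ is carried by $\{t\le\nu(s(x))\}$ and equals $\lambda^{p-1}m$ on $I_\lambda$. The set $C_t$ is weak$^*$ compact. The functionals $c\mapsto\nu(c^*x)$ and $c\mapsto\nu(c^*y)$ are continuous on it, since $x$ and $y$ are integrable up to an arbitrarily small bounded operator. By the formula for the directional derivative of a maximum,
\[\lim_{\ep\downarrow0}\frac{K_t(x+\ep y)+K_t(x-\ep y)-2K_t(x)}\ep=\max_{c,c'}\re\nu((c-c')^*y),\]
where $c,c'$ range over the maximizers for $K_t(x)$. By Lemma \ref{KF}, this is the stated integrand if $t\in I_\lambda$, and it is zero for all other $t\le\nu(s(x))$. The quotients are bounded by $2K_t(y)$, so dominated convergence applies.
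\end{proof}

\begin{lem}\label{values}
Suppose $U:L^{r,p}(\A)\to L^{r,p}(\B)$ is a linear isometry, $f\le e$ are in $\paf$ and $x=U(e)$. For each $\lambda$, the spectrum of $U(f)_\lambda$ in $P_\lambda\B P_\lambda$ has at most two points.
\end{lem}
\begin{proof}
Write $R(g)=U(g)_\lambda$. For projections $g\le g'\le e$, Lemma \ref{jump} applied in $\A$ gives $\Delta(e,g+g')=\Delta(e,g)+\Delta(e,g')$. Now apply the lemma in $\B$. Since $M_t$ is subadditive and is continuous in $t$, it must be additive on the pair $R(g),R(g')$ for every $t$. By Lemma \ref{sim}, $R(g)$ and $R(g')$ are similarly ordered.

Take successively finer finite partitions of $e$, refining $\{f,e-f\}$, for which the largest trace of a member tends to $0$. If $g\perp g'$, then $R(g)$ commutes with $R(g+g')$ and hence with $R(g')$. So the operators $R(g)$, for $g$ in the countable Boolean algebra generated by the partitions, can be represented as functions on a finite measure space. We discard a null set so that additivity of $R$ and all the relations \eqref{como} hold everywhere.

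For two points $\omega,\omega'$, the additive function $\pi(g)=R(g)(\omega)-R(g)(\omega')$ satisfies $\pi(e)=0$, and $\pi(g)\pi(g')\geq0$ whenever $g\le g'$. If $g\perp g'$ and $\pi(g)\pi(g')<0$, this forces $\pi(g+g')=0$. It follows that on each partition either $\pi$ vanishes, or it is positive on exactly one member and negative on exactly one member.

Suppose there are sets $\Omega_1,\Omega_2,\Omega_3$ of positive measure such that $R(f)(\omega_1)>R(f)(\omega_2)>R(f)(\omega_3)$ whenever $\omega_i\in\Omega_i$. Fix a partition. For $i<j$, the function $\pi_{ij}$ belonging to $(\omega_i,\omega_j)$ has its positive member under $f$ and its negative member under $e-f$. Since $\pi_{13}=\pi_{12}+\pi_{23}$, the three positive members coincide. This member $g$ is determined by any two of the three points, and so it is independent of each of them. Thus
\[R(g)(\omega_1)-R(g)(\omega_2)=R(f)(\omega_1)-R(f)(\omega_2)\qquad\text{on }\Omega_1\times\Omega_2 .\]
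Integration bounds $\norm{R(g)}_1$ below by a positive constant independent of the partition. This is impossible, since $\norm{R(g)}_1\le C\norm{U(g)}\to0$ as $\tau(g)\to0$.
\end{proof}

\begin{thm}\label{classical}
Suppose $0<p<r<\infty$, $(\A,\tau)$ is non-atomic and $(\B,\nu)$ is any semi-finite von Neumann algebra. Then every linear isometry $U:L^{r,p}(\A)\to L^{r,p}(\B)$ is standard. In this case \eqref{trace} reads $\nu(\Phi(e))=\alpha^{-r}\tau(e)$.
\end{thm}
\begin{proof}
We may assume that $p>1$. We first determine how large a jump a two-valued operator can produce. For a bounded interval $I\subseteq(0,\infty)$ and $0<\theta\le1/2$, let $A$ and $B$ be the proportions of $w(I)=\int_Iw$ contributed by the initial and the final subinterval of length $\theta|I|$. Put
\[E(A)=\min_{0\le c\le1/2}\big(A(1-c)^p+(1-A)c^p\big),\qquad\rho(I,\theta)=\frac{A-B}{E(A)^{1/p}} .\]
The function $E$ is concave and $E(0)=0$, so $A/E(A)$ is non-decreasing. Hence $A/E(A)^{1/p}$ is strictly increasing and tends to $0$ with $A$. For $I=(0,L)$, the number $\rho(I,\theta)$ does not depend on $L$, and it attains a maximum $\rho^*>0$ at some $\theta^*\in(0,1/2]$. If $I=(a,a+L)$ with $a>0$, then $w(a+t)/w(t)$ is strictly increasing. So $A$ is strictly smaller, and $B$ strictly larger, than for $(0,L)$. Since $\rho(I,\theta)=(1-B/A)\cdot A/E(A)^{1/p}$, we get $\rho(I,\theta)<\rho^*$ in this case.

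Let $0\neq e\in\paf$, and let $f\le e$ satisfy $\tau(f)=\theta^*\tau(e)$. Let $c^*$ attain the minimum in $E((\theta^*)^\gamma)$, and put $h=f-c^*e$, $x=U(e)$ and $y=U(h)$. By Lemma \ref{values}, each non-scalar $y_\lambda$ has the form $\beta(Q-cP_\lambda)$, where $Q$ is a projection with $\nu(Q)=\theta\nu(P_\lambda)$ and $0<\theta\le1/2$. Its integral in Lemma \ref{jump} equals $|\beta|\,w(I_\lambda)(A-B)$. The larger of the two values of $|y_\lambda|$ is taken on a projection of relative trace at least $\theta$, so
\[n_\lambda^p:=\int_{I_\lambda}\mu_{y_\lambda}(t-t_\lambda)^p\,w(t)\,dt\geq|\beta|^p\,w(I_\lambda)E(A).\]
Put $\rho_\lambda=\rho(I_\lambda,\theta)$, and put $\rho_\lambda=0$ if $y_\lambda$ is scalar. The Hardy--Littlewood inequality and the contractivity of block-diagonal compressions give $\sum_\lambda n_\lambda^p\le N(y)$. Also $\sum_\lambda\lambda^pw(I_\lambda)\le N(x)$. The same computation in $\A$ gives $\Delta(e,h)=\rho^*\norm e^{p-1}\norm h$. By H\"older's inequality,
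\[\rho^*\norm x^{p-1}\norm y=\Delta(x,y)\le\sum_\lambda\rho_\lambda\big(\lambda^pw(I_\lambda)\big)^{1-1/p}n_\lambda\le\rho^*\norm x^{p-1}\norm y .\]
Equality holds throughout. Therefore only a term with $t_\lambda=0$ can be non-zero, and for that $\lambda$ we have $\lambda^pw(I_\lambda)=N(x)$ and $N(y_\lambda)=N(y)$.

The first of these identities shows that $x=\lambda v$. So \emph{every} linear isometry maps \emph{every} non-zero projection of finite trace to a flat operator. The second identity, together with $y_\lambda\prec\prec y$ and \eqref{N}, gives $\mu_{y_\lambda}=\mu_y$. In particular $\norm{y_\lambda}_2=\norm y_2<\infty$. Since $y\mapsto vy_\lambda$ is a real orthogonal projection on $L^2(\B)$, we have $y=vy_\lambda$. Thus $U(f)=vb$, where $b\in P_\lambda\B P_\lambda$ is self-adjoint and has exactly two spectral values $b_1\neq b_2$.

Apply flatness to $e$ and the isometry $a\mapsto U((\id+(i-1)f)a)$. It shows that $v(\lambda+(i-1)b)$ is flat, so the two positive numbers $(\lambda-b_j)^2+b_j^2$ are equal. This means that $b_1+b_2=\lambda$, and hence $|b_1|\neq|b_2|$. As $U(f)$ is also flat, $\{b_1,b_2\}=\{0,\lambda\}$. Therefore $U(f)\perp U(e-f)$.

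Finally, let $g,g'\in\paf$ be orthogonal and let $\delta>0$. Up to remainders of trace less than $\delta$, split $g$ into projections of trace $\theta^*\delta$ and $g'$ into projections of trace $(1-\theta^*)\delta$. By what has been shown, the image of each piece of $g$ is orthogonal to the image of each piece of $g'$. Letting $\delta\to0$ gives $U(g)\perp U(g')$, and Proposition \ref{struct} applies.
\end{proof}

\section{Distance-preserving maps between $L^{w,1}$-spaces}

In this section $p=1$ and (a) holds. We let $X$ be either $L^{w_0,1}(\A)$ or its self-adjoint part, and we let $F:X\to L^{w,1}(\B)$ be a map satisfying $\norm{F(x)-F(y)}=\norm{x-y}$ for all $x,y\in X$. In the commutative linear setting, equality in the triangle inequality of $L^{w,1}$ was exploited in \cite{CDT}. The use of a functional which norms a long chord goes back to Figiel \cite{Fig}.

\begin{lem}\label{local}
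Suppose $n\in\{2,3\}$, $v_1,\dots,v_n\in X$ are mutually orthogonal non-zero partial isometries, and $x_0\in X$. Then $G(a)=F(x_0+\sum_ia_iv_i)-F(x_0)$ is linear on $\mathbb R^n$. If $n=3$, the images under $G$ of the basis vectors $\delta_1,\delta_2,\delta_3$ are mutually orthogonal.
\end{lem}
\begin{proof}
Add to $\B$ a direct summand of infinite trace on which $F$ vanishes. Call the linear forms $a_i$ and $a_i\pm a_j$ $(i<j)$ \emph{roots}. Their kernels cut $\mathbb R^n$ into closed \emph{chambers}, and $\norm{\sum_ia_iv_i}$ is linear on each chamber.

Let $k,k'$ lie in the same chamber $C$, let $a,a'\in\mathbb R^n$, and consider the increments $y=G(a+k)-G(a)$ and $y'=G(a'+k')-G(a')$. Choose $h$ so deep inside $C$ that $h+a$, $h-a-k$, $h+a'$ and $h-a'-k'$ all lie in $C$. Distances then add along $-h,a,a+k,h$ and along $-h,a',a'+k',h$. A real functional of norm one which norms $G(h)-G(-h)$ therefore norms both $y$ and $y'$. Thus $\norm{y+y'}=\norm y+\norm{y'}$, and by Lemma \ref{sim} the operators $\hat y$ and $\hat y'$ are similarly ordered.

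The vectors $\delta_i$ and $\delta_i+\delta_j$ lie in a common chamber, and an increment in the direction $\delta_j$ is a difference of increments in these two directions. It follows that all the operators $\widehat{G(a)}$ commute. Represent those with $a\in\mathbb Q^n$ as functions $\omega\mapsto G_\omega(a)$, discarding a null set so that the countably many relations \eqref{como} hold everywhere.

Fix $\omega,\omega'$ and let $g=G_\omega-G_{\omega'}$. For each chamber $C$, all increments of $g$ in directions from $C$ have one sign, and we may assign opposite signs to $C$ and $-C$. Some two adjacent chambers then have opposite signs. So $g$ is invariant under rational translations along their common wall, which means that $g$ is a function of a single root. Taking $\omega'$ in the added summand shows that the same holds for $G_\omega$ itself.

Suppose $G_\omega=g_1\circ\ell_1$ is not constant, where $\ell_1$ is a root. Since $G$ is injective, there is a non-constant $G_{\omega'}=g_2\circ\ell_2$ with a root $\ell_2\neq\ell_1$. Their difference equals $g_3\circ\ell_3$ for some root $\ell_3$, and necessarily $\ell_3=c_1\ell_1+c_2\ell_2$ with $c_1c_2\neq0$. Hence
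\[g_1(s)-g_2(t)=g_3(c_1s+c_2t)\qquad(s,t\in\mathbb Q).\]
All three functions vanish at $0$, so they are additive. Thus $G$ is additive on $\mathbb Q^n$, and by continuity it is linear.

Now let $n=3$, and let $\Sigma\subseteq\mathbb R^3$ be the joint spectrum of the operators $\widehat{G(\delta_i)}$. Conjugation by $\mathrm{diag}(\id,-\id)$ shows that $\Sigma=-\Sigma$. By the above, every element of $\Sigma-\Sigma$, and in particular of $\Sigma$, has at most two non-zero coordinates. If $G(\delta_1)$ and $G(\delta_2)$ were not orthogonal, there would be $\xi\in\Sigma$ with $\xi_1\xi_2\neq0$, and hence $\xi_3=0$. There is also $\xi'\in\Sigma$ with $\xi'_3\neq0$, and hence $\xi'_1\xi'_2=0$. One of $\xi\pm\xi'$ would then have three non-zero coordinates, which is impossible.
\end{proof}

\begin{thm}\label{nonlinear}
Suppose $\dim\A\geq2$, $w$ is strictly decreasing, and $X$ is $L^{w_0,1}(\A)$ or $L^{w_0,1}(\A)^{sa}$. Every distance-preserving map $F:X\to L^{w,1}(\B)$ with $F(0)=0$ is real linear. If, in addition, $\A$ is neither $\mathbb C^2$ nor $M_2$, then $F$ agrees with a standard isometry on $L^{w_0,1}(\A)^{sa}$.
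\end{thm}
\begin{proof}
Let $v\in\F(\tau)$ be a non-zero partial isometry, taken to be a projection in the self-adjoint case. Then $v$ lies in the real span of two orthogonal non-zero partial isometries in $X$. Indeed, if $v^*v=\id$ we may split $v$. Otherwise $\id-v^*v$ and $\id-vv^*$ are non-zero equivalent projections, and this provides a partial isometry in $X$ orthogonal to $v$.

By Lemma \ref{local}, for each $x\in X$ there is a $y_x$ with $F(x+tv)=F(x)+ty_x$ for all $t\in\mathbb R$. Since $|t|\,\norm{y_x-y_0}\le2\norm x$ for all $t$, we have $y_x=y_0$. Thus $F(x+tv)=F(x)+tF(v)$. The real span of such $v$ is dense in $X$, so $F$ is real linear.

Let $e,f\in\paf$ be non-zero and orthogonal. If $e+f\neq\id$, there is a third non-zero projection in $\paf$ orthogonal to both, and Lemma \ref{local} gives $F(e)\perp F(f)$. If $e+f=\id$ and $\A$ is neither $\mathbb C^2$ nor $M_2$, then one of $e,f$ is not minimal, and splitting it gives the same conclusion. Now apply Proposition \ref{struct}.
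\end{proof}

\begin{rem}
Some restriction on $\A$ is needed in the last assertion. For $w(t)=t^{-1/2}$ and the counting trace, the unit ball of $L^{w,1}(\mathbb C^2)^{sa}$ is a regular octagon, and rotation through $\pi/4$ is an isometry.
\end{rem}

\begin{rem}
The example in Theorem \ref{counter} has an atomic domain, while Theorem \ref{classical} uses the homogeneity of the weight. We have not been able to decide whether, for $1<p<2$, non-atomic $\A$ and an arbitrary strictly decreasing weight, every linear isometry from $L^{w,p}(\A)$ into $L^{w,p}(\B)$ is standard. By Proposition \ref{two}, the answer is negative for $p=2$.
\end{rem}

\end{document}
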